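\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The vertex-connectivity of amply regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a connected amply regular graph with $\mu\geq 2$ cannot be disconnected by deleting fewer vertices than its valency. This was known for strongly regular and distance-regular graphs. Our result requires regularity only for pairs of vertices at distance at most two.
\end{abstract}

\section{Introduction}

A non-complete graph $G$ is \emph{amply regular} with parameters $(k,\lambda,\mu)$ if it is $k$-regular, every edge lies in exactly $\lambda$ triangles, and every two vertices at distance $2$ have exactly $\mu$ common neighbors (see \cite[Chapter 1]{BCN}). The connected amply regular graphs of diameter $2$ are the connected non-complete strongly regular graphs. The class also contains all non-complete distance-regular graphs and the incidence graphs of semibiplanes. For fixed $\lambda$ and $\mu=2$, it is closed under Cartesian products.

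We are concerned with the vertex-connectivity $\kappa(G)$, the least number of vertices whose deletion disconnects $G$. Deleting the neighbors of a vertex shows that $\kappa(G)\leq k$. In 1985, Brouwer and Mesner \cite{BM} proved that equality holds for every connected strongly regular graph. Brouwer and Mulder \cite{BMu} proved it for $\{0,2\}$-graphs, which include the amply regular graphs with $(\lambda,\mu)=(0,2)$, and Brouwer and Koolen \cite{BK} proved it for distance-regular graphs. Very recently, Li and Zhang \cite{LZ} settled Brouwer's conjecture \cite{Br} that equality holds for every connected color class of an association scheme.

An amply regular graph need not come from an association scheme, and less was known about this class. Chen, Liu and You \cite{CLY} used Lin--Lu--Yau curvature to estimate the vertex-connectivity when $\mu\geq\max(\lambda,2)$. Chen, Koolen and Liu \cite{CKLiu} showed that the edge-connectivity is $k$ whenever $\mu\geq 2$. To our knowledge, the vertex-connectivity had not been determined in general. We determine it here.

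\begin{theorem}\label{main}
If $G$ is a connected amply regular graph with parameters $(k,\lambda,\mu)$ and $\mu\geq 2$, then $\kappa(G)=k$.
\end{theorem}

The statement is false for $\mu=1$ (see Section \ref{final}). When $k<2\mu$, we prove it by averaging inner products of neighborhoods. When $k\geq 2\mu$, we give weight $1$ to each ordered pair of non-adjacent vertices of a disconnecting set, and we distribute this weight among the first vertex of the pair and the common neighbors of the pair. We then show that each vertex collects too much weight.

We write $N(x)$ for the set of neighbors of a vertex $x$, and we put $N[x]=N(x)\cup\{x\}$ and
\[
\nu=\mu-1.
\]
By the theorem of Brouwer and Mesner, it is enough to consider graphs of diameter at least $3$. In Sections \ref{dense}--\ref{local}, $G$ is such a graph, $\mu\geq 2$, and $S$ is a disconnecting set of minimum size. We assume that
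\[
|S|\leq k-1
\]
and seek a contradiction. Fix a partition of $V(G)\setminus S$ into non-empty sets $A$ and $B$ with no edges between them. By minimality, every vertex of $S$ has a neighbor in $A$ and a neighbor in $B$. We will use two standard inequalities (see \cite[Chapter 1]{BCN}).

\begin{lemma}\label{par}
We have $k\geq\lambda+\mu+1$ and $k\geq 2\lambda+3-\mu$.
\end{lemma}
\begin{proof}
Let $x_0x_1x_2x_3$ be a geodesic. The sets $\{x_0\}$, $N(x_0)\cap N(x_1)$ and $N(x_3)\cap N(x_1)$ are disjoint subsets of $N(x_1)$, which gives the first inequality. The sets $N(x_0)\cap N(x_1)$ and $N(x_2)\cap N(x_1)$ lie in $N(x_1)\setminus\{x_0,x_2\}$ and share at most $\mu-1$ vertices, which gives the second.
\end{proof}

\section{The connectivity equals the valency when $k<2\mu$}\label{dense}

In this section, we compare the neighborhoods in $S$ of the vertices on the two sides. Averaging the inner products of such neighborhoods is the idea behind the inproduct bound of Brouwer and Koolen \cite{BK}, which was also applied in this way by Cioab\u{a}, Koolen and Li \cite{CKLi}.

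\begin{prop}\label{small}
We have $k\geq 2\mu$.
\end{prop}
\begin{proof}
Assume that $k<2\mu$. Then $\lambda<\mu$ by Lemma \ref{par}. For $u\notin S$, let $S_u=N(u)\cap S$ and $d_u=|S_u|$. Let $A_1$ and $B_1$ consist of the vertices $u$ with $d_u>0$ in $A$ and in $B$, respectively. A vertex $u\in A_1$ is at distance $2$ from some vertex of $B$, so $d_u\geq\mu$. The same holds in $B_1$. Since $|S|<2\mu$, any $u\in A_1$ and $v\in B_1$ have a common neighbor, and hence $|S_u\cap S_v|=\mu$. Let $\mathbf p_A$ and $\mathbf p_B$ be the averages of the characteristic vectors of the sets $S_u$ over $A_1$ and over $B_1$. Then $\langle\mathbf p_A,\mathbf p_B\rangle=\mu$. We show that $\|\mathbf p_A\|^2<\mu$. By symmetry $\|\mathbf p_B\|^2<\mu$ as well, contradicting the Cauchy--Schwarz inequality.

Let $u\in A_1$. It has $k-d_u\geq 1$ neighbors $y$ in $A$. If such a $y$ is not in $A_1$, then it is at distance $2$ from each vertex of $S_u$, so it has at least $\mu\geq 2$ neighbors in $A_1$. Thus every such $y$ belongs to $A_1\setminus\{u\}$ or has a neighbor there. In particular, $|A_1|\geq 2$.

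For $u'\in A_1\setminus\{u\}$, the number $\mu-|S_u\cap S_{u'}|$ is at least the number of common neighbors of $u$ and $u'$ in $A$. It is larger by at least $1$ when $u'$ is adjacent to $u$, because $\lambda<\mu$. Hence the sum of these numbers over $u'$ is at least $k-d_u$, and
\[
|A_1|^2\left(\mu-\|\mathbf p_A\|^2\right)=\sum_{u,u'\in A_1}\left(\mu-|S_u\cap S_{u'}|\right)\geq\sum_{u\in A_1}(k+\mu-2d_u).
\]
Distinct $u,u'\in A_1$ satisfy $d_u+d_{u'}\leq |S|+\mu<k+\mu$, so the last sum is positive.
\end{proof}

\section{Counting the non-adjacent pairs in a disconnecting set}\label{count}

In this section, we reduce Theorem \ref{main} to an inequality about the neighborhood of a single vertex of $S$.

For $s\in S$, let $A_s$, $B_s$ and $C_s$ be the sets of neighbors of $s$ in $A$, $B$ and $S$, and let $a_s$, $b_s$ and $c_s$ be their sizes. Put
\[
r_s=\min\left(a_s,b_s,\lfloor\mu/2\rfloor\right)\geq 1,\qquad q_s=r_s(\mu-r_s).
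\]
For distinct $w,t\in S$, let
\[
\alpha_{wt}=|A_w\cap A_t|,\qquad \beta_{wt}=|B_w\cap B_t|,\qquad \gamma_{wt}=|C_w\cap C_t|.
\]
Suppose that $w$ and $t$ are not adjacent. Then $\alpha_{wt}+\beta_{wt}+\gamma_{wt}\in\{0,\mu\}$ and $\min(\alpha_{wt},\beta_{wt})\leq r_w$, so $\alpha_{wt}\beta_{wt}\leq q_w$. When $\gamma_{wt}\geq 1$, define
\[
\omega(w,t)=\frac{1}{\gamma_{wt}}\left(1-\frac{\alpha_{wt}\beta_{wt}}{q_w}\right).
\]
The ordered pair $(w,t)$ gives weight $\alpha_{wt}\beta_{wt}/q_w$ to $w$ and weight $\omega(w,t)$ to each vertex of $C_w\cap C_t$. It gives away at most $1$ in total. The weight collected by a vertex $s\in S$ is
\[
F_s=\frac{U_s}{q_s}+\sum_{w\in C_s}\ \sum_{t\in C_s\setminus N[w]}\omega(w,t),
\qquad\text{where}\qquad U_s=\sum_{t\in S\setminus N[s]}\alpha_{st}\beta_{st}.
\]

\begin{prop}\label{exists}
Some vertex $s\in S$ satisfies $F_s\leq a_s+b_s-2$.
\end{prop}
\begin{proof}
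There are $\sum_s(|S|-1-c_s)$ ordered pairs of distinct non-adjacent vertices in $S$. Therefore
\[
\sum_{s\in S} F_s\leq\sum_{s\in S}(k-2-c_s)=\sum_{s\in S}(a_s+b_s-2).\qedhere
\]
\end{proof}

We now fix an arbitrary $s\in S$ and write $a,b,c,q$ for $a_s,b_s,c_s,q_s$. The definitions above are symmetric in $A$ and $B$, so we may assume that $a\geq b\geq 1$. Put
\[
g=\lambda+1-c,\qquad f=b-g,\qquad h=a+b-\mu.
\]
The integers $g$ and $h$ may be negative. Since $k=a+b+c$, Lemma \ref{par} says that
\begin{equation}\label{gh}
g\leq h\qquad\text{and}\qquad c\leq a+b+\nu-2g.
\end{equation}

Let $w\in C_s$. We use the following notation, in which the dependence on $w$ is suppressed:
\[
\alpha=\alpha_{sw},\quad \beta=\beta_{sw},\quad m=\min(\alpha,\beta),\quad x=b-\beta,\quad T=C_s\setminus N[w],\quad z=|T|.
\]
For $t\in T$, let $j_t=|B_s\cap B_w\cap B_t|$. As $s$ is also a common neighbor of $w$ and $t$, we have $j_t\leq\min(\beta,\nu)$. Finally, put
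\[
J=\sum_{t\in T}j_t,\qquad J^*=\sum_{t\in T}\min(j_t,\alpha),\qquad \Omega=\sum_{t\in T}\omega(w,t).
\]
All sums over $w$ below run over $C_s$.

Any $u\in A_s$ and $v\in B_s$ have $\nu$ common neighbors other than $s$, and all of them are in $S$. Hence $U_s=\nu ab-\sum_w\alpha\beta$. Since $U_s\geq 0$, every real number $Q\geq q$ satisfies
\[
F_s\geq\frac{U_s}{Q}+\sum_w\Omega=\frac{1}{Q}\Big(\nu ab-\sum_w\ell_Q(w)\Big),\qquad\text{where}\quad \ell_Q(w)=\alpha\beta-Q\Omega.
\]
Consequently, $F_s>a+b-2$ as soon as some $Q\geq q$ satisfies
\begin{equation}\label{goal}
\sum_w\ell_Q(w)<\nu ab-Q(a+b-2).
\end{equation}
The next three lemmas are our tools for bounding $\ell_Q(w)$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}[(i)]
\item $f\geq 0$, $\sum_w x\leq bf$ and $\sum_w(a-\alpha)\leq a(a-g)$.
\item $z=\alpha+\beta-g=\alpha-x+f$.
\item $J\geq\alpha\beta-x\min(\beta,\nu)$ and $J^*\geq m(z-f)$.
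\end{enumerate}
\end{lemma}
\begin{proof}
The graph induced on $N(s)$ is $\lambda$-regular and has no edges between $A_s$ and $B_s$. Thus a vertex $v\in B_s$ has exactly $b+c-1-\lambda=f$ non-neighbors in $(B_s\cup C_s)\setminus\{v\}$. Similarly, a vertex $u\in A_s$ has exactly $a-g$ non-neighbors in $(A_s\cup C_s)\setminus\{u\}$. This gives (i). The vertex $w$ has $\lambda-\alpha-\beta$ neighbors in $C_s$, which gives (ii).

Let $v\in B_s\cap B_w$. Among the $\lambda$ neighbors of $v$ in $N(s)$, one is $w$, and at most $\lambda-1-\alpha$ are adjacent to $w$. So $v$ has at least $\alpha$ neighbors in $T\cup(B_s\setminus B_w)$. Each of the $x$ vertices of $B_s\setminus B_w$ is at distance $2$ from $w$ via $s$, so it has at most $\min(\beta,\nu)$ neighbors in $B_s\cap B_w$. This proves the bound for $J$. In particular, $J\geq\beta(\alpha-x)=\beta(z-f)$. If $\alpha\geq\beta$, then $J^*=J$. If $\alpha<\beta$, then $J^*\geq\alpha J/\beta$, because $j_t\leq\beta$. In both cases $J^*\geq m(z-f)$.
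\end{proof}

\begin{lemma}\label{weight}
Let $t\in T$. Then $\omega(w,t)\geq 1/(\mu-j_t)$, unless $\alpha<j_t<\mu-\alpha$. In that case $\omega(w,t)\geq 1/(\mu-\alpha)$. Consequently,
\begin{equation}\label{Om}
\Omega\geq\frac{z}{\mu}+\frac{J^*}{\mu\nu},\qquad\text{and}\qquad \Omega\geq\frac{z^2}{\mu z-J^*}\quad\text{if } z>0.
\end{equation}
\end{lemma}
\begin{proof}
Write $\alpha',\beta',\gamma'$ for $\alpha_{wt},\beta_{wt},\gamma_{wt}$. Their sum is $\mu$, and we have $\gamma'\geq 1$ and $\beta'\geq j_t$. If $\beta'(\mu-\beta')\leq q_w$, then $\alpha'\beta'/q_w\leq\alpha'/(\mu-\beta')$. Hence $\omega(w,t)\geq 1/(\mu-\beta')\geq 1/(\mu-j_t)$.

Otherwise, $r_w<\beta'<\mu-r_w$. Then $r_w$ is neither $\lfloor\mu/2\rfloor$ nor $b_w$, so $r_w=a_w\geq\max(\alpha,\alpha')$. From $(r_w-\alpha')(\beta'-r_w)\geq 0$ we get $\alpha'\beta'\leq r_w(\alpha'+\beta'-r_w)$. Therefore
\[
\omega(w,t)\geq\frac{1}{\gamma'}\left(1-\frac{\alpha'+\beta'-r_w}{\mu-r_w}\right)=\frac{1}{\mu-r_w}\geq\frac{1}{\mu-\alpha}.
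\]
Also $j_t\leq\beta'<\mu-\alpha$. This proves the first two assertions.

In all cases, $\omega(w,t)\geq 1/(\mu-\min(j_t,\alpha))$. The first bound in \eqref{Om} follows because
\begin{equation}\label{secant}
\frac{1}{\mu-j}\geq\frac{1}{\mu}+\frac{j}{\mu\nu}\qquad(j=0,1,\dots,\nu),
\end{equation}
and the second follows by convexity.
\end{proof}

\begin{lemma}\label{loss}
Let $Q=b(\mu-b)$ if $b\leq\mu/2$, and let $Q=(b+\mu)^3/(27b)$ if $b>\mu/2$. Then every $w\in C_s$ satisfies
\[
\ell_Q(w)\leq\frac{m(b-m)g}{b}.
\]
\end{lemma}
\begin{proof}
Let $R=\alpha\beta-m(b-m)g/b$. We must show that $R\leq Q\Omega$. Since $\alpha\beta=m(z+g-m)$, we have $R=mz-m^2f/b$. So we may assume that $z>0$. Put $\eta=m\max(z-f,0)/z$, and note that $0\leq\eta\leq m\leq b$. Then
\[
R\leq\frac{zm}{b}(b-m+\eta).
\]
By Lemma \ref{basic}, $\eta z\leq J^*\leq\nu z$, and so \eqref{Om} gives $\Omega\geq z/(\mu-\eta)$. It remains to check that
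\[
\frac{m}{b}(b-m+\eta)(\mu-\eta)\leq Q.
\]
If $b\leq\mu/2$, the left-hand side is non-decreasing in $\eta$ on $[0,m]$. Hence it is at most $m(\mu-m)\leq b(\mu-b)$. For any $b$, two applications of the arithmetic--geometric mean inequality bound it by $m(b+\mu-m)^2/(4b)\leq(b+\mu)^3/(27b)$.
\end{proof}

\section{The connectivity equals the valency when $k\geq 2\mu$}\label{local}

In this section, we establish \eqref{goal} for every $s\in S$. This contradicts Proposition \ref{exists} and proves Theorem \ref{main}. We keep the notation of Section \ref{count}, and we recall that $k\geq 2\mu$ by Proposition \ref{small}.

\subsection{Vertices with few neighbors on one side}

\begin{prop}\label{thin}
If $b\leq\mu/2$, then \eqref{goal} holds with $Q=q=b(\mu-b)$.
\end{prop}
\begin{proof}
Write $\ell=\ell_q$. We have $q\geq b^2$ and $q/\mu\geq b/2$. Since $\nu ab-q(a+b-1)=b(b-1)h$, we must prove that
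\begin{equation}\label{goalthin}
\sum_w\ell(w)<b(b-1)h+q.
\end{equation}
We distinguish three cases.

{\bf Case 1.} $h<0$.

Here $\alpha<\mu-\beta$ and $\beta\leq\mu/2$, so
\[
\alpha\beta\leq\frac{\beta(\mu-\beta)}{\mu}(\alpha+\beta)\leq\frac{q}{\mu}(\alpha+\beta).
\]
As $\Omega\geq z/\mu$, we get $\ell(w)\leq qg/\mu\leq qh/\mu$. Moreover, $c=k-\mu-h>\mu$. Thus $\sum_w\ell(w)\leq qh\leq b(b-1)h$.

{\bf Case 2.} $h\geq 0$ and $g\leq 0$.

By Lemma \ref{loss}, every $\ell(w)$ is at most $0$, and \eqref{goalthin} follows.

{\bf Case 3.} $g\geq 1$.

Let $\ell_0=0$ if $b=1$ or $2f\geq b$, and let $\ell_0=\frac{b^2(b-2f)}{4(\mu-b)}$ otherwise. We claim that
\begin{equation}\label{claim}
\ell(w)\leq\frac{\beta xg}{b}+\ell_0.
\end{equation}
This is clear if $\alpha=0$, and it follows from Lemma \ref{loss} if $\alpha\geq\beta$. Suppose that $1\leq\alpha<\beta$, so that $b\geq 2$. Put $e=\alpha-x=z-f\geq -f$. Then
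\[
\ell(w)-\frac{\beta xg}{b}=\beta e+\frac{\beta xf}{b}-q\Omega.
\]

If $e\leq f$, we use $\Omega\geq(e+f)/\mu$. The function $\beta e+\beta xf/b-q(e+f)/\mu$ is linear in $e$. It is non-positive at $e=-f$. At $e=f$ it equals $f\left(b-x^2/b-2q/\mu\right)\leq 0$. So \eqref{claim} holds.

If $e>f$, then $\beta e+\beta xf/b\leq be$ and $J^*\geq\alpha e\geq e^2$. By \eqref{Om},
\begin{align*}
\ell(w)-\frac{\beta xg}{b}&\leq be-\frac{q(e+f)}{\mu}-\frac{qe^2}{\mu^2}
=\frac{b^2e}{\mu}-\frac{qe^2}{\mu^2}-\frac{qf}{\mu}\\
&\leq\frac{b^4}{4q}-\frac{bf}{2}\leq\frac{b^2(b-2f)}{4(\mu-b)}.
\end{align*}
This proves \eqref{claim}.

Since $\beta\leq b-1$ whenever $x>0$, Lemma \ref{basic}(i) and \eqref{claim} give
\[
\sum_w\ell(w)\leq(b-1)fg+c\ell_0.
\]
Write $h=g+d$, where $d\geq 0$ by \eqref{gh}. As $q\geq b^2\geq g^2$, we have
\[
b(b-1)h+q-(b-1)fg=(b-1)g^2+q+b(b-1)d\geq bg^2+b(b-1)d.
\]
This settles the case $\ell_0=0$. Otherwise $b\geq 2$ and $b>2f$. By \eqref{gh}, $c<h+2f+2(\mu-b)$. Using $\mu-b\geq b$, we obtain
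\[
c\ell_0<\frac{b(b-2f)(h+2f+2b)}{4}=\frac{b(b-2f)(3b+f)}{4}+\frac{b(b-2f)d}{4}\leq bg^2+b(b-1)d.
\]
The last step uses $4g^2-(b-2f)(3b+f)=b^2-3bf+6f^2>0$ and $b/4\leq b-1$. Thus \eqref{goalthin} holds.
\end{proof}

\subsection{Vertices with many neighbors on both sides}

Now let $b>\mu/2$, so that $q=\lfloor\mu^2/4\rfloor$ and $h\geq 1$. Put
\[
g_0=1\quad\text{if }\mu\leq 3,\qquad\qquad g_0=\nu\quad\text{if }\mu\geq 4.
\]
The three propositions below cover all values of $g$ and $b$.

\begin{prop}\label{largeg}
If $b>\mu/2$ and $g>g_0$, then \eqref{goal} holds for some $Q\geq q$.
\end{prop}
\begin{proof}
Take $Q=q=\nu$ if $\mu\leq 3$, and $Q=\mu\nu/3\geq\mu^2/4$ if $\mu\geq 4$. If $\alpha\geq\nu/2$, then the exception in Lemma \ref{weight} does not occur, so $\omega(w,t)\geq 1/(\mu-j_t)\geq j_t/q$ for all $t\in T$. Thus $Q\Omega\geq J$, and Lemma \ref{basic}(iii) gives
\begin{equation}\label{nux}
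\ell_Q(w)\leq\nu x.
\end{equation}
This inequality is also true when $\alpha=0$.

If $\mu\leq 3$, then \eqref{nux} holds for every $w$, so $\sum_w\ell_Q(w)\leq\nu b(b-g)$. Now \eqref{goal} follows from $b(a-b+g)\geq(a-b)+2b>a+b-2$.

Assume that $\mu\geq 4$, so $\mu\leq g\leq b$. Consider a vertex $w$ with $1\leq\alpha<\nu/2$. We claim that every $t\in T$ satisfies
\[
\omega(w,t)\geq\frac{1}{\mu}+\frac{j_t}{\mu\nu}\cdot\frac{\alpha}{\nu-\alpha}.
\]
Outside the exceptional range of Lemma \ref{weight}, this follows from \eqref{secant}. Inside that range, it follows from $j_t\leq\nu-\alpha$ and $1/(\mu-\alpha)\geq 1/\mu+\alpha/(\mu\nu)$.

Let $P=\max(\alpha\beta-\nu x,0)$. Then $J\geq P$ and $z=\beta-(g-\alpha)\geq P/\alpha-(g-\alpha)$. Therefore
\[
Q\Omega\geq\frac{\nu z}{3}+\frac{\alpha J}{3(\nu-\alpha)}\geq\frac{P}{3}\left(1+\frac{\nu-\alpha}{\alpha}+\frac{\alpha}{\nu-\alpha}\right)-\frac{\nu(g-\alpha)}{3}\geq P-\frac{\nu(g-\alpha)}{3}.
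\]
As $g\leq a$, we have $g-\alpha\leq g(a-\alpha)/a$. Together with \eqref{nux}, this shows that every $w\in C_s$ satisfies
\[
\ell_Q(w)\leq\nu x+\frac{\nu g}{3a}(a-\alpha).
\]
By Lemma \ref{basic}(i), $\sum_w\ell_Q(w)\leq\nu b(b-g)+\nu g(a-g)/3$. Hence \eqref{goal} follows from
\[
3b(a-b+g)-g(a-g)=g(a+b)+(a-b)(3b-2g)+g^2>\mu(a+b-2).\qedhere
\]
\end{proof}

In the remaining two propositions $g\leq g_0$, and we put $g_1=\max(g,1)$. Note that $1\leq g_1\leq\min(g_0,h)$.

\begin{prop}\label{largeb}
If $b\geq 3\nu$ and $g\leq g_0$, then \eqref{goal} holds for some $Q\geq q$.
\end{prop}
\begin{proof}
Let $\rho=(b+\nu)/4\geq\nu$ and $Q=\mu\rho\geq q$. By \eqref{Om}, $Q\Omega\geq\rho z+J^*$. We show that $\ell_Q(w)\leq L$ for all $w$, where $L=\lfloor g_1^2/4\rfloor$.

If $m\leq\nu$, then $\ell_Q(w)\leq\alpha\beta-mz=m(g-m)\leq L$. Suppose that $m\geq\mu$, and put $p=\alpha+\beta$. Then $J^*=J$ and $z\geq p-g_1>0$, so
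\[
4\ell_Q(w)\leq 4\min(\alpha\beta,\nu x)-(b+g_1)(p-g_1).
\]
If $p\leq b-1$, the right-hand side is at most $p^2-(p+1+g_1)(p-g_1)\leq g_1^2-1$. If $p\geq b$, we use $4\nu x\leq(\nu+x)^2\leq(b-1)^2$ to bound it by $(b-1)^2-(b^2-g_1^2)\leq g_1^2-1$. In both cases $\ell_Q(w)\leq L$.

Since $L=0$ when $g\leq 1$, by \eqref{gh} it suffices to prove that
\[
\nu ab-Q(a+b-2)-L(a+b+\nu-2g_1)>0.
\]
The left-hand side increases with $a$, because $Q\leq\mu b/3\leq 2\nu b/3$ and $L\leq\nu b/12$. At $a=b$ it equals
\[
\frac{(\nu-1)b(b-\mu)+\mu\nu}{2}-L(2b+\nu-2g_1).
\]
This is positive if $L=0$. If $L>0$, then $\nu\geq 3$, and so $(\nu-1)(b-\mu)\geq(\nu-1)(2\nu-1)\geq\nu^2$. The function $y^2(2b+\nu-2y)$ increases on $[0,\nu]$, so $L(2b+\nu-2g_1)\leq\nu^2(2b-\nu)/4<\nu^2b/2$. Thus the expression is again positive.
\end{proof}

\begin{prop}\label{middle}
If $\mu/2<b<3\nu$ and $g\leq g_0$, then \eqref{goal} holds for some $Q\geq q$.
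\end{prop}
\begin{proof}
Take
\begin{equation}\label{Qform}
Q=\frac{(b+\mu)^3}{27b}=\frac{\mu^2}{4}+\frac{(2b-\mu)^2(b+4\mu)}{108b}\geq q.
\end{equation}
The function $(b+\mu)^3/(27b^2)$ is convex in $b>0$. It equals $\mu/2$ at $b=\mu/2$ and is smaller at $b=3\mu$. Hence $Q<\mu b/2$.

By Lemma \ref{loss}, $\ell_Q(w)\leq bg/4$ if $g\geq 1$, and $\ell_Q(w)\leq 0$ otherwise. In view of \eqref{gh}, it suffices to show that $\Phi(a+b,g_1)>0$, where
\[
\Phi(n,y)=\nu b(n-b)-Q(n-2)-\frac{by}{4}(n+\nu-2y).
\]
For $1\leq y\leq g_0$, the function $\Phi$ increases with $n$. Indeed, the coefficient of $n$ exceeds $b(\mu-3)/4\geq 0$ when $\mu\geq 3$. When $\mu=2$, we have $b=2$ and $y=1$, and the coefficient is $17/54$.

If $\mu\leq 3$, then $g_1=1$, and the following table completes the proof.
\[
\begin{array}{c|ccccc}
(\mu,b)&(2,2)&(3,2)&(3,3)&(3,4)&(3,5)\\ \hline
\Phi(2b,1)&7/54&37/27&17/6&89/18&1933/270
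\end{array}
\]

Assume that $\mu\geq 4$, and put $d=2b-\mu\geq 1$. We have $a+b\geq\max(2b,\mu+g_1)$. Moreover, for $y\geq 1$,
\[
\Phi(\mu+y+1,y+1)-\Phi(\mu+y,y)=\frac{b(\nu+y)}{2}-Q>0.
\]
Thus $\Phi(a+b,g_1)\geq\Phi(2b,y)$ with $y=\min(g_1,d)$. It remains to prove that
\[
\Psi:=\frac{\Phi(2b,y)}{b}=\nu b-\frac{2(b-1)(b+\mu)^3}{27b^2}-\frac{y(2b+\nu-2y)}{4}
\]
is positive for all integers $y$ with $1\leq y\leq\min(\nu,d)$. By \eqref{Qform},
\begin{equation}\label{Psi}
\Psi\geq\frac{\mu d}{2}-\frac{d^2(b+4\mu)}{54b}+\frac{\mu^2}{2b}-b-\frac{y(d+2\mu-1-2y)}{4}.
\end{equation}

{\bf Case 1.} $b\leq 5\mu/6$.

Here $d\leq 2\mu/3$. The product $y(d+2\mu-1-2y)$ increases along the integers $y=1,\dots,d$, so it is at most $d(2\mu-1-d)$. Also $(b+4\mu)/(54b)\leq 1/6$ and $\mu^2/(2b)\geq 3\mu/5$. Substituting these bounds and $b=(\mu+d)/2$ in \eqref{Psi}, we get
\[
\Psi\geq\frac{d^2}{12}-\frac{d}{4}+\frac{\mu}{10}\geq\frac{\mu}{10}-\frac{3}{16}>0.
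\]

{\bf Case 2.} $5\mu/6\leq b\leq\mu$.

Now $2\mu/3\leq d\leq\mu$, $(b+4\mu)/(54b)\leq 1/9$ and $\mu^2/(2b)-b\geq -d/2$. Maximizing the last product in \eqref{Psi} over all real $y$ gives
\[
\Psi\geq\frac{\nu d}{2}-\frac{d^2}{9}-\frac{(d+2\mu-1)^2}{32}.
\]
The right-hand side is concave in $d$. Its values at $d=2\mu/3$ and at $d=\mu$ are
\[
\frac{5\mu^2}{81}-\frac{\mu}{6}-\frac{1}{32}\qquad\text{and}\qquad\frac{31\mu^2-90\mu-9}{288}.
\]
Both are positive for $\mu\geq 4$.

{\bf Case 3.} $\mu\leq b\leq 3\nu-1$.

Fix $y$ with $1\leq y\leq\nu$, and regard $\Psi$ as a function of the real variable $b$. For $b\geq\mu$, the second derivative of $(b-1)(b+\mu)^3/b^2$ is
\[
2+\frac{2\mu^2(\mu-3)}{b^3}-\frac{6\mu^3}{b^4}\geq 2-\frac{6}{\mu}>0.
\]
Hence $\Psi$ is concave on $[\mu,3\nu-1]$. It is positive at $b=\mu$ by Case 2. At $b=3\nu-1$, we have $b+\mu=4\nu$, $(b-1)/b^2<1/(3\nu)$ and $y(2b+\nu-2y)\leq\nu(5\nu-2)$. Therefore
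\[
\Psi>\nu(3\nu-1)-\frac{128\nu^2}{81}-\frac{\nu(5\nu-2)}{4}=\frac{\nu(55\nu-162)}{324}>0,
\]
since $\nu\geq 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ has diameter $2$, the result is the theorem of Brouwer and Mesner \cite{BM}. Suppose that $G$ has diameter at least $3$ and $\kappa(G)<k$, and let $S$ be a minimum disconnecting set. Then $k\geq 2\mu$ by Proposition \ref{small}. By Propositions \ref{thin}--\ref{middle}, every $s\in S$ satisfies \eqref{goal} for some $Q\geq q_s$. Hence $F_s>a_s+b_s-2$ for all $s\in S$, contrary to Proposition \ref{exists}.
\end{proof}

\section{Final Remarks}\label{final}

The condition $\mu\geq 2$ cannot be removed. Take two copies of the Petersen graph, delete one edge from each, and join the ends in one copy to the ends in the other by two disjoint edges. The resulting cubic graph has girth $5$, so it is amply regular with $(\lambda,\mu)=(0,1)$, and its connectivity is $2$. The condition that $\lambda$ be constant is needed as well. For $n\geq 5$ and $t\geq 2$, any two vertices at distance $2$ in the lexicographic product $C_n[K_t]$ have $t$ common neighbors. This graph has valency $3t-1$ and connectivity $2t$.

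Theorem \ref{main} applies to graphs that are not color classes of association schemes. For example, the Cartesian product of $K_2$ with the folded $5$-cube has parameters $(6,0,2)$. Some of its edges lie on pentagons and others do not, which is impossible in a triangle-free color class. The proof uses only the finiteness of $S$ and of the valency, so the theorem also holds for infinite amply regular graphs of finite valency. By Whitney's inequality, it implies that the edge-connectivity equals $k$, as proved in \cite{CKLiu}.

For distance-regular graphs of valency at least $3$, Brouwer and Koolen \cite{BK} also showed that every disconnecting set of size $k$ is the neighborhood of a vertex. We have not determined the disconnecting sets of size $k$ in amply regular graphs with $\mu\geq 2$, and we leave this as an open problem.

\end{document}
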